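\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\F{{\mathcal F}}
\def\1{{\mathbf 1}}

\title{A short proof of uniform convergence for the complex cascade on the phase boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madaule, Rhodes and Vargas proved that the Gaussian complex cascade converges uniformly on the boundary between the diffuse and glassy phases, and that its limit has a logarithmic modulus of continuity. We give a short, self-contained proof of their theorem. It rests on a pathwise inequality for the square of the supremum norm, which bounds the mean of this norm by a smaller power of itself. The proof also gives the optimal exponent in the modulus of continuity.
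\end{abstract}

\noindent{\bf Key words or phrases:} branching random walk, complex cascade, boundary case, modulus of continuity.

\tableofcontents

\section{Introduction}

\subsection{The model and main results}

Let $\T=\bigcup_{n\geq 0}\{0,1\}^n$ be the dyadic tree, with root $\emptyset$. A vertex $u=(u_1,\dots,u_n)$ has generation $|u|=n$, children $u0$ and $u1$, and ancestors $u_{|k}=(u_1,\dots,u_k)$ for $0\le k\le n$. It codes the interval
\[
I_u=[t_u,t_u+2^{-n}],\qquad t_u=\sum_{k=1}^n u_k2^{-k}.
\]
The vertices $u\neq\emptyset$ carry i.i.d.\ complex random variables $\Theta_u$. The real part of $\Theta_u$ is Gaussian with mean and variance $2\ln 2$, and the imaginary part is an independent standard Gaussian variable. Summing along ancestral lines defines two real branching random walks $V$ and $X$:
\[
V(u)+iX(u)=\sum_{k=1}^{|u|}\Theta_{u_{|k}}.
\]
Given $\gamma,\beta\geq 0$, the cascade at generation $n$ is the piecewise linear function
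\begin{equation}\label{defM}
M_n^{\gamma,\beta}[0,t]=\sum_{|u|=n}e^{-\gamma V(u)+i\beta\sqrt{2\ln 2}\,X(u)}\;2^n\,{\rm Leb}(I_u\cap[0,t]),\qquad t\in[0,1].
\end{equation}

The diffuse phase, or phase I, is the union of the regions $\{\gamma\le\frac12,\ \gamma^2+\beta^2<\frac12\}$ and $\{\gamma>\frac12,\ \gamma+\beta<1\}$. Barral, Jin and Mandelbrot \cite{BJM} showed that in this phase the function \eqref{defM}, divided by its mean at $t=1$, converges uniformly to a H\"older continuous limit. They left undecided \cite[Remark 2.3]{BJM} the boundary with the glassy phase (phase II), which is the segment
\begin{equation}\label{boundary}
\tfrac12<\gamma<1,\qquad \beta=1-\gamma.
\end{equation}
On this segment the mean equals one, so that no normalization is needed. The question was settled by Madaule, Rhodes and Vargas \cite{MRV}. We prove their main theorem in the following form.

\begin{theorem}\label{th:main}
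Assume \eqref{boundary}. Almost surely, the functions $t\mapsto M_n^{\gamma,\beta}[0,t]$ converge uniformly on $[0,1]$ to a continuous function $t\mapsto M^{\gamma,\beta}[0,t]$. For every $\xi\in(0,\gamma/2)$ there is an almost surely finite random constant $C$ such that the increments of the limit satisfy
\begin{equation}\label{modulus}
|M^{\gamma,\beta}[s,t]|\leq \frac{C}{\big(\ln(1+\frac{1}{t-s})\big)^{\xi}},\qquad 0\le s<t\le 1.
\end{equation}
\end{theorem}

In \cite{MRV}, the bound \eqref{modulus} is obtained for $\xi<\gamma(1-\eta)/2$, with an unspecified $\eta\in(0,1)$. Theorem \ref{th:main} therefore contains their statement. The range found here is optimal, up to its endpoint.

\begin{Proposition}\label{sharp}
Assume \eqref{boundary} and let $\xi>\gamma/2$. Almost surely, there is no finite $C$ for which \eqref{modulus} holds.
\end{Proposition}

The proof of Theorem \ref{th:main} takes from the literature only Doob's inequalities, the convergence theorem for scalar martingales and the reflection principle. Proposition \ref{sharp}, which plays no part in that proof, relies on a theorem of Hu and Shi \cite{HS}.

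\subsection{Related works and open problems}

The core of \cite{MRV} is a tail estimate for the supremum of \eqref{defM}. It is obtained by splitting $M_n^{\gamma,\beta}[0,t]$ over the subtrees to the left of the ray coding $t$, and bounding the sum of the moduli of these pieces for all rays at once. This takes a curved barrier, a fourth moment computation over the genealogies of four particles, a large deviation bound for the visits of a ray to low levels, and a decomposition according to the minimum in each subtree. Almost sure convergence then comes from a theorem on Banach valued martingales. A\"id\'ekon, Hu and Shi \cite{AHS} have since found a general method for bounding sums along rays, based on local times and optional lines. The proof below avoids sums along rays altogether, and uses only a constant barrier and second moments. Its new step is Lemma \ref{pathwise}, together with the use made of it in Proposition \ref{tail}.

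The other ingredients are known, and we include their short proofs. The passage from a tail bound to a modulus of continuity follows \cite{MRV}, and goes back to the work of Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} on the critical positive cascade. The total mass is handled by the truncation that Kolesko and Meiners \cite{KM} used to prove its convergence in much greater generality; see also \cite{IKM} for the tail of its limit. The estimates of Lemma \ref{barrier} are standard, the second one being a case of \cite[Lemma B.2]{Aid}. The device of bounding a moment by a smaller power of itself is familiar from the proof of Doob's $L^2$ inequality and from Kahane and Peyri\`ere \cite{KP}.

The analogue of Theorem \ref{th:main} for complex Gaussian multiplicative chaos was conjectured by Lacoin, Rhodes and Vargas \cite[Section 5.4]{LRV}. For chaos on this phase boundary, see \cite{LRV,Lac} for convergence in the sense of distributions and \cite{Guo} for recent Fourier estimates. Our argument uses the independence of disjoint subtrees, and we do not address that conjecture.

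\section{Proof of the main result}

\subsection{Notations and conventions}

From now on we assume \eqref{boundary} and set
\[
p=1/\gamma\in(1,2).
\]
The letter $c$ stands for finite constants that depend only on $\gamma$ and may differ between occurrences. Define
\[
w_u=e^{-\gamma\,{\rm Re}\,\Theta_u+i\beta\sqrt{2\ln 2}\,{\rm Im}\,\Theta_u},\qquad W_u=\prod_{k=1}^{|u|}w_{u_{|k}},\qquad \F_n=\sigma(\Theta_u:1\le|u|\leq n).
\]
Thus $W_\emptyset=1$ and $|W_u|^p=e^{-V(u)}$. The weights $w_u$ have moments of all orders, and
\begin{equation}\label{means}
\E[w_u]=2^{(1-\gamma)^2-1-\beta^2}=\tfrac12,\qquad \E[|w_u|^p]=\tfrac12.
\end{equation}
Write $F_n(t)=M_n^{\gamma,\beta}[0,t]$, so that $F_0(t)=t$. By \eqref{means}, $(F_n(t))_{n\ge0}$ is an $(\F_n)$-martingale for each $t$. We will compare the supremum of the cascade with the supremum of its total mass:
\[
H_n=\max_{m\leq n}\|F_m\|_\infty,\qquad H=\sup_{m\geq 0}\|F_m\|_\infty,\qquad Z=\sup_{m\geq0}|F_m(1)|.
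\]

If $Y$ is a function of the weights $(w_v)_{v\neq\emptyset}$, then $Y^{(u)}$ denotes the same function of the weights $(w_{uv})_{v\neq\emptyset}$ lying strictly below $u$. It has the law of $Y$ and is independent of $\F_{|u|}$. Definition \eqref{defM} gives, for $|u|=n\le m$,
\begin{equation}\label{scaling}
F_m(t)-F_m(t_u)=W_u\,F^{(u)}_{m-n}\big(2^n(t-t_u)\big),\qquad t\in I_u.
\end{equation}

\subsection{Many to one lemma and barrier estimates}

Let $B$ be a Brownian motion started at $0$, with variance $2\ln 2$ per unit time, and let $S_n=B_n$ for integer $n$. Multiplying the density of ${\rm Re}\,\Theta_u$ at $y$ by $2e^{-y}$ gives the density of $S_1$. This proves the many to one formula: for measurable $f\geq 0$,
\begin{equation}\label{manytoone}
\E\Big[\sum_{|u|=n}e^{-V(u)}f\big(V(u_{|0}),\dots,V(u_{|n})\big)\Big]=\E\big[f(S_0,\dots,S_n)\big].
\end{equation}
For $\lambda\geq1$, consider the events
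\[
A_u(\lambda)=\big\{|W_{u_{|k}}|\leq\lambda\text{ for all }k\leq|u|\big\}\in\F_{|u|},\qquad A(\lambda)=\bigcap_{u\in\T}A_u(\lambda).
\]

\begin{Lemma}\label{barrier}
For all $\lambda\geq 1$ and $n\geq2$,
\begin{align}
\P\big(A(\lambda)^c\big)&\leq\lambda^{-p},\label{b1}\\
\E\Big[\sum_{u\in\T}|W_u|^2\1_{A_u(\lambda)}\Big]&\leq c\,\lambda^{2-p},\label{b2}\\
\E\Big[\sum_{|u|=n}|W_u|^p\1_{A_u(n)}\Big]&\leq c\,n^{-1/2}\ln n.\label{b3}
\end{align}
\end{Lemma}

\begin{proof}
The first bound is Doob's maximal inequality for $\sum_{|u|=n}|W_u|^p$, which is a positive martingale of mean one by \eqref{means}.

For the second, put $x=p\ln\lambda$, $\tau=\inf\{k:S_k<-x\}$, $\kappa=2\gamma-1>0$ and $Y_k=e^{-\kappa(x+S_k)}$. Since $e^{\kappa x}=\lambda^{2-p}$, formula \eqref{manytoone} shows that the left side of \eqref{b2} equals $\lambda^{2-p}\,\E[\sum_{k<\tau}Y_k]$. As $\E[e^{-\kappa S_1}]>1$, we can fix $L\geq1$ and $\delta>0$ with $\E[e^{-\kappa S_1}\wedge L]=1+\delta$. On $\{k<\tau\}$ we have $Y_k\leq1$, hence
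\[
\E[Y_{k+1}\wedge L\mid S_0,\dots,S_k]\geq(1+\delta)Y_k=(Y_k\wedge L)+\delta Y_k.
\]
Summing over $k$ gives $\delta\,\E[\sum_{k<\tau\wedge m}Y_k]\leq\E[Y_{\tau\wedge m}\wedge L]\leq L$ for every $m$, and \eqref{b2} follows.

For the third, take $\lambda=n$, so that $x=p\ln n$. By \eqref{manytoone}, the left side of \eqref{b3} is $\P(\tau>n)$. If $\tau>n$, then either $\min_{[0,n]}B\geq-2x$, or $\min_{[k,k+1]}B<B_k-x$ for some integer $0\le k<n$. By the reflection principle,
\[
\P(\tau>n)\leq\P(|S_n|\leq2x)+n\,\P(|S_1|>x)\leq \frac{cx}{\sqrt n}+2n\,e^{-x^2/(4\ln2)}\leq \frac{c\ln n}{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Idea of the proof}

The main estimate is Proposition \ref{tail} below, which says that $\P(H>\lambda)\leq c\lambda^{-p}$. With this exponent, a union bound over the intervals of generation $n$ produces the critical sum $\sum_{|u|=n}|W_u|^p$, whose decay is given by \eqref{b3}. The functions $F_m$ are then almost surely equicontinuous, and scalar martingale convergence finishes the proof.

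To see where the main estimate comes from, note that on $[\frac12,1]$ the cascade is the total mass of the left half plus a partial mass of the right half. When we square, the cross term therefore contains only one supremum norm. Its other factor is a total mass, which is a scalar martingale and is easy to control. This makes the tail bound for $H_n$ linear in $\E[H_n]$, and integrating it gives $\E[H_n]\leq c\,\E[H_n]^{\gamma}$. Since $\gamma<1$, these means are bounded.

\subsubsection{The proof}

Fix $\xi\in(0,\gamma/2)$ and set $D_n=\max_{|u|=n}|W_u|H^{(u)}$. By \eqref{scaling},
\begin{equation}\label{osc}
|F_m(t)-F_m(t_u)|\leq D_n\qquad\text{whenever } m\geq n,\ |u|=n,\ t\in I_u.
\end{equation}
We apply Proposition \ref{tail} to each $H^{(u)}$ conditionally on $\F_n$, and then use \eqref{b1} and \eqref{b3}. For $n\geq2$ this gives
\begin{align*}
\P(D_n>n^{-\xi})&\leq\P\big(A(n)^c\big)+\sum_{|u|=n}\P\big(A_u(n),\ |W_u|H^{(u)}>n^{-\xi}\big)\\
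&\leq n^{-p}+c\,n^{p\xi}\,\E\Big[\sum_{|u|=n}|W_u|^p\1_{A_u(n)}\Big]\leq c\,n^{p\xi-1/2}\ln n.
\end{align*}
Since $p\xi<\frac12$, the bound is summable along the powers of two. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{BC}
D_n\leq n^{-\xi}\qquad\text{for every sufficiently large $n$ of the form $2^k$.}
\end{equation}

Proposition \ref{tail} also shows that $H$ is integrable. The martingales $(F_m(t))_m$ are thus bounded in $L^1$, and almost surely they converge for all dyadic $t$. For $m,m'\geq n$, inequality \eqref{osc} gives
\[
\|F_m-F_{m'}\|_\infty\leq2D_n+\max_{|u|=n}|F_m(t_u)-F_{m'}(t_u)|.
\]
Let $m,m'\to\infty$, and then let $n\to\infty$ along the powers of two. By \eqref{BC}, the sequence $(F_m)$ is almost surely Cauchy for the uniform norm. Its limit $F(t)=M^{\gamma,\beta}[0,t]$ is continuous and also satisfies \eqref{osc}.

Finally, let $0<t-s\leq\frac12$ and choose $n=2^k$ with $4^{-n}<t-s\leq2^{-n}$. Then $\ln(1+\frac1{t-s})\leq2n$, and $s,t$ lie in the same interval of generation $n$ or in two adjacent ones. If $t-s$ is below some positive random threshold, \eqref{osc} and \eqref{BC} yield
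\[
|F(t)-F(s)|\leq3D_n\leq3n^{-\xi}\leq 3\cdot2^{\xi}\Big(\ln\big(1+\tfrac1{t-s}\big)\Big)^{-\xi}.
\]
As $F$ is bounded, the other pairs $(s,t)$ are covered by enlarging the constant. This proves \eqref{modulus}.\qed

\section{A bound on $M_n^{\gamma,\beta}$ uniform in $n$}

\subsection{Proof of the main estimate}

\begin{Proposition}\label{tail}
For every $\lambda>0$, we have $\P(H>\lambda)\leq c\,\lambda^{-p}$.
\end{Proposition}

\begin{proof}
We use two lemmas, proved below. Lemma \ref{mass} states that $\E[Z]<\infty$, and Lemma \ref{pathwise} states that
\begin{equation}\label{key}
H_n^2\leq\sum_{|u|\leq n}|W_u|^2R_{u,n},\qquad\text{where }R_{u,n}=1+2\,|w_{u0}|\,|w_{u1}|\,Z^{(u0)}H_n^{(u1)}.
\end{equation}
Let $h_n=\E[H_n]$. Since $1\leq H_n\leq\sum_{|u|\leq n}|W_u|$, we have $1\leq h_n<\infty$. The four random factors in $R_{u,n}$ depend on disjoint sets of weights, all of generation greater than $|u|$. Hence $R_{u,n}$ is independent of $\F_{|u|}$, and
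\[
\E[R_{u,n}]=1+2\,\E[|w_0|]^2\,\E[Z]\,h_n\leq c\,h_n.
\]
For $\lambda\geq1$, Markov's inequality together with \eqref{key}, \eqref{b1} and \eqref{b2} gives
\begin{equation}\label{self}
\P(H_n>\lambda)\leq\P\big(A(\lambda)^c\big)+\lambda^{-2}\,\E\Big[\sum_{|u|\leq n}|W_u|^2\1_{A_u(\lambda)}R_{u,n}\Big]\leq Kh_n\lambda^{-p},
\end{equation}
where $K\geq1$ depends only on $\gamma$. The resulting bound is trivially true for $\lambda<1$. Integrating it, we find
\[
h_n\leq\int_0^\infty\min\big(1,Kh_n\lambda^{-p}\big)\,d\lambda=\frac{(Kh_n)^{\gamma}}{1-\gamma}.
\]
Since $h_n$ is finite and $\gamma<1$, it follows that $\sup_nh_n<\infty$. Insert this in \eqref{self} and let $n\to\infty$, so that $H_n$ increases to $H$.
\end{proof}

\subsection{A pathwise inequality}

\begin{Lemma}\label{pathwise}
Inequality \eqref{key} holds for every $n\geq0$.
\end{Lemma}

\begin{proof}
We argue by induction. The case $n=0$ is clear, because $H_0=1$. Let $m\leq n$ and put
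\[
a=|w_0|H_n^{(0)},\qquad b=|w_1|H_n^{(1)},\qquad z=|w_0F_m^{(0)}(1)|.
\]
By \eqref{scaling}, $|F_{m+1}|$ is at most $a$ on $[0,\frac12]$ and at most $z+b$ on $[\frac12,1]$. Since $z\leq a$,
\[
\|F_{m+1}\|_\infty^2\leq\max\big(a^2,(z+b)^2\big)\leq a^2+b^2+2zb.
\]
Now use $z\leq|w_0|Z^{(0)}$ and take the maximum over $m\leq n$. Adding $\|F_0\|_\infty^2=1$, we obtain
\[
H_{n+1}^2\leq R_{\emptyset,n}+|w_0|^2\big(H_n^{(0)}\big)^2+|w_1|^2\big(H_n^{(1)}\big)^2.
\]
The induction hypothesis, applied in the subtrees rooted at $0$ and $1$, bounds the last two terms by $\sum_{1\leq|u|\leq n+1}|W_u|^2R_{u,n}$. As $R_{u,n}\leq R_{u,n+1}$, this gives \eqref{key} at rank $n+1$.
\end{proof}

\subsection{Proof that the exponent $\gamma/2$ is optimal}

We prove Proposition \ref{sharp}. Let $\gamma/2<\xi'<\xi$, and let $v_n$ be the vertex of generation $n$ at which $V$ is smallest. Hu and Shi \cite[Theorem 1.2]{HS} proved, for a class of branching random walks containing $V$, that
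\[
\liminf_{n\to\infty}\frac{V(v_n)}{\ln n}=\frac12\qquad\text{almost surely.}
\]
So the events $E_n=\{|W_{v_n}|\geq n^{-\xi'}\}\in\F_n$ almost surely occur infinitely often.

By \eqref{scaling}, the increment of $F$ over $I_{v_n}$ is $\Delta_n=W_{v_n}F^{(v_n)}(1)$. The second factor is independent of $\F_n$ and has the law of $F(1)$. Dominated convergence gives $\E[F(1)]=1$, so $q=\P(|F(1)|\geq1)$ is positive. Let $G_j$ be the event that $|\Delta_n|\geq n^{-\xi'}$ for some $n\geq j$. Then $\P(G_j\mid\F_n)\geq q\1_{E_n}$ for all $n\geq j$. By L\'evy's zero-one law the left side converges almost surely to $\1_{G_j}$, which forces $\P(G_j)=1$ for every $j$. Thus $|\Delta_n|\geq n^{-\xi'}$ infinitely often, whereas \eqref{modulus} would imply $|\Delta_n|=O(n^{-\xi})$.\qed

\section{First moment of the maximal total mass}

It remains to prove the bound on $Z$ used in Proposition \ref{tail}. The argument is the square integrable case of the truncation in \cite{KM}, and depends only on Lemma \ref{barrier}.

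\begin{Lemma}\label{mass}
We have $\E[Z]<\infty$.
\end{Lemma}

\begin{proof}
Let $\zeta_u=w_{u0}+w_{u1}-1$, so that $F_n(1)-1=\sum_{|u|<n}W_u\zeta_u$. The variables $\zeta_u$ are i.i.d., centered by \eqref{means}, and square integrable. Those of generation $n$ are independent of $\F_n$. For $\lambda\geq1$, the process
\[
N_n=\sum_{|u|<n}\1_{A_u(\lambda)}W_u\zeta_u
\]
is therefore a martingale, and the terms of this sum are orthogonal in $L^2$. By \eqref{b2}, $\E[|N_n|^2]\leq c\,\lambda^{2-p}$ for all $n$. On $A(\lambda)$ we have $N_n=F_n(1)-1$ for all $n$, so \eqref{b1} and Doob's maximal inequality give
\[
\P(Z>1+\lambda)\leq\P\big(A(\lambda)^c\big)+\lambda^{-2}\sup_n\E[|N_n|^2]\leq c\,\lambda^{-p}.
\]
This is integrable at infinity because $p>1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aid} E. A\"id\'ekon, Convergence in law of the minimum of a branching random walk, \emph{Ann. Probab.} 41 (2013), 1362--1426.

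\bibitem{AHS} E. A\"id\'ekon, Y. Hu, Z. Shi, Boundedness of discounted tree sums, arXiv:2409.01048.

\bibitem{BJM} J. Barral, X. Jin, B. Mandelbrot, Convergence of complex multiplicative cascades, \emph{Ann. Appl. Probab.} 20 (2010), 1219--1252.

\bibitem{BKNSW} J. Barral, A. Kupiainen, M. Nikula, E. Saksman, C. Webb, Critical Mandelbrot cascades, \emph{Comm. Math. Phys.} 325 (2014), 685--711.

\bibitem{Guo} F. Guo, The Fourier dimension conjecture for complex Gaussian multiplicative chaos on the circle, arXiv:2611.15733.

\bibitem{HS} Y. Hu, Z. Shi, Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees, \emph{Ann. Probab.} 37 (2009), 742--789.

\bibitem{IKM} A. Iksanov, K. Kolesko, M. Meiners, Fluctuations of Biggins' martingales at complex parameters, arXiv:1806.09943.

\bibitem{KP} J.-P. Kahane, J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, \emph{Adv. Math.} 22 (1976), 131--145.

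\bibitem{KM} K. Kolesko, M. Meiners, Convergence of complex martingales in the branching random walk: the boundary, \emph{Electron. Commun. Probab.} 22 (2017), arXiv:1611.05220.

\bibitem{Lac} H. Lacoin, Convergence for complex Gaussian multiplicative chaos on phase boundaries, \emph{Probab. Math. Phys.} 5 (2024), 491--544.

\bibitem{LRV} H. Lacoin, R. Rhodes, V. Vargas, Complex Gaussian multiplicative chaos, \emph{Comm. Math. Phys.} 337 (2015), 569--632, arXiv:1307.6117.

\bibitem{MRV} T. Madaule, R. Rhodes, V. Vargas, Continuity estimates for the complex cascade model on the phase boundary, arXiv:1502.05655.

\end{thebibliography}

\end{document}
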